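\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pu}{\mathbb{P}}

\begin{document}

\title[Curve representations associated to triangulated surfaces]{Curve representations of quivers with potentials associated to triangulated surfaces}
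\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a decorated representation of Labardini-Fragoso's quiver with potential to a triangulation and a curve with a local system, by reading generators and relations along the curve. We prove that flips of ideal triangulations mutate these representations. Self-folded triangles, notched ends, self-crossings and closed curves are allowed, and for tagged arcs the result extends to flips of tagged triangulations. Over an algebraically closed field, and on every surface other than a closed sphere, we show that geodesics with indecomposable local systems parametrize the indecomposable decorated representations. In particular, we classify the modules over the Jacobian algebras of closed surfaces of positive genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up the construction of arc representations begun by D. Labardini-Fragoso in \cite{LF2}. That construction links the mutation theory of quivers with potentials (QPs) of Derksen-Weyman-Zelevinsky \cite{DWZ,DWZ2} to the surface cluster algebras of Fomin-Shapiro-Thurston \cite{FST}. It starts from an ordinary arc and an ideal triangulation $\tau$ without self-folded triangles, and uses \emph{detour matrices} to produce a representation of the QP $(Q(\tau),S(\tau))$ of \cite{LF1}. The main theorem of \cite{LF2} says that a flip between two such triangulations mutates this representation. Problem 8.5 there asks for an extension to tagged arcs and tagged triangulations.

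Here we define a decorated representation $\cM(\tau,\gamma,V)$ for an ideal triangulation $\tau$ and a curve $\gamma$ with a local system $V$. It has a generator at each crossing of $\gamma$ with $\tau$ and a relation for each segment of $\gamma$, and the detours arise as consequences of the Jacobian relations. We prove that flips mutate these representations, on all surfaces and over any field (Theorem \ref{thm:flip}). For tagged arcs we obtain the same statement for flips of tagged triangulations (Corollary \ref{coro:tagged}). This solves the problem just mentioned.

The construction reaches every representation. Suppose that the field is algebraically closed and that the surface is not a closed sphere. Give the surface a hyperbolic metric with cone angle $\pi$ at the punctures. Then, for every triangulation, the $\cM(\tau,\gamma,V)$ with $\gamma$ a geodesic and $V$ indecomposable form a complete list, without repetitions, of the indecomposable decorated representations (Theorem \ref{thm:class}).

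Three limitations should be stated. The classification is not proved for closed spheres. Flips that leave the set of ideal triangulations are treated only for tagged arcs, and not on the sphere with five punctures, which is also left out of the corresponding result on QPs in \cite{LF4}. Finally, if $\gamma$ is itself an arc of $\tau$ joining two punctures and $\dim V>1$, then $\cM(\tau,\gamma,V)$ is obtained from our formula by one or two mutations.

The paper is organized as follows. Section \ref{sec:background} collects facts on mutations, and Section \ref{sec:QP} rewrites $S(\tau)$ so that self-folded triangles can be handled with the others. Curve representations are defined in Section \ref{sec:def}. In Section \ref{sec:flip} we show that mutation preserves the linear relation attached to each way of traversing a quadrilateral, and deduce the compatibility with flips from Yoneda's lemma. Section \ref{sec:class} contains the classification. For closed surfaces, the main point is that tameness forces each indecomposable to lift to an infinite cyclic cover, where it lives on a subsurface with boundary. Open problems are listed in Section \ref{sec:problems}.

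We now describe the earlier work. Unpunctured surfaces were treated in \cite{ABCP,BZ}. Dom\'inguez \cite{Do} extended the detour matrices to the tagged setting, verified the Jacobian relations, and conjectured compatibility with flips; we do not compare his matrices with our presentations. For surfaces with boundary, Qiu and Zhou \cite{QZ} used the special triangulations whose Jacobian algebras are skewed-gentle to attach representations to tagged curves, compatibly with moves among those triangulations. The orbifold point of view is due to Amiot and Plamondon \cite{AP}. Geiss, Labardini-Fragoso and Wilson \cite{GLFW} described the generically $\tau$-regular components for all triangulations of these surfaces, and pointed out that an explicit description of the indecomposables was lacking. For closed surfaces the Jacobian algebras were known to be finite-dimensional \cite{Lad} and tame \cite{GLFS,ES}, but we know of no earlier classification of their modules.

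Several ingredients are borrowed. Linear relations along words go back to Gelfand and Ponomarev \cite{GP}, and we replace tags by spirals as in \cite{FT}. Two-term complexes of the shape used here occur for Brauer graph algebras in \cite{AAC}. Producing a grading from a torus action is a standard device. Pascaleff and Sibilla \cite{PS} use infinite covers for a similar purpose in Fukaya categories of closed surfaces.

\section{Background on QP-representations and their mutations}\label{sec:background}

We work over a field $K$. Paths compose as functions, and modules are finite-dimensional.

\subsection{Decorated representations}

Let $\Lambda$ be a finite-dimensional Jacobian algebra of a QP without loops, with simple modules $S_k$ and projective covers $P_k$. A decorated representation is a pair $\cM=(M,W)$ of a module and a family of vector spaces $W_k$. We use the maps
$$M_{\rm in}\xrightarrow{\fa_k}M_k\xrightarrow{\fb_k}M_{\rm out}\xrightarrow{\fc_k}M_{\rm in}$$
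of \cite[Section 10]{DWZ}.

A map $f:P^1\to P^0$ of projective modules is the direct sum of a minimal presentation of $M=\coker f$, an isomorphism, and a map $P\to0$. We say that $f$ \emph{presents} $(M,\operatorname{top}P)$. Let $h^0_k$ and $h^1_k$ be the dimensions of the kernel and cokernel of $\Hom(f,S_k)$, and put $g_k=h^0_k-h^1_k$. The usual beginning of the projective resolution of a simple module gives $h^0_k=\dim\coker\fa_k$ and $h^1_k=\dim(\ker\fa_k/\im\fc_k)+\dim W_k$. Hence
\begin{equation}\label{eq:g}
g_k=\dim M_k-\dim\coker\fc_k-\dim W_k .
\end{equation}
We call $\cM$ \emph{rigid} if $\Hom(f,M)$ is surjective.

\subsection{Mutations}

Let $j$ be a vertex on no 2-cycle. Premutation at $j$ is an additive bijection $\cM\mapsto\overline{\cM}$ on isomorphism classes, and it does not change the spaces at other vertices \cite[Section 10]{DWZ}. Write $\oHom(M,N)$ for the image of $\Hom(M,N)$ in $\prod_{k\ne j}\Hom_K(M_k,N_k)$. These are the morphism spaces of the module category modulo $S_j$. We need the following facts.
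\begin{itemize}
\item[(M1)] $\im\overline{\fb}_j=\ker\fa_j$, $\ \ker\overline{\fa}_j=\im\fb_j$, and $h^0_j(\overline{\cM})=h^1_j(\cM)$. This is read off from the definition.
\item[(M2)] $\oHom(M,N)=\oHom(\overline M,\overline N)$ \cite[Proposition 6.1]{DWZ2}. Thus mutation is an equivalence of the module categories modulo $S_j$.
\item[(M3)] The $g$-vector of $\overline{\cM}$ has entries $\overline g_j=-g_j$ and, for $k\neq j$,
$$\overline g_k=g_k+h^0_j\cdot\#\{j\to k\}-h^1_j\cdot\#\{k\to j\}.$$
This is the dual form of \cite[Lemma 5.2]{DWZ2}.
\item[(M4)] Mutation preserves rigidity \cite[Sections 7 and 10]{DWZ2}. A rigid decorated representation satisfies $h^0_kh^1_k=0$ for all $k$, and is determined by its $g$-vector \cite{AIR,DIJ}.
\end{itemize}
The paper \cite{DWZ2} is written over $\mathbb C$, but these statements are proved there by linear algebra valid over any field.

All our reductions are instances of the next lemma.

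\begin{lemma}\label{lemma:elim}
Let $S=\tr(u(v-w))+S'(v)$. Here $u$ and $v$ are matrices whose entries are distinct arrows, the entries of $w$ are combinations of paths of length at least two involving neither $u$ nor $v$, and $u$ does not occur in $S'$. Then $(Q,S)$ is right-equivalent to the direct sum of a trivial QP and $(Q\setminus\{u,v\},S'(w))$. Representations correspond by forgetting $u$ and $v$, and $v$ acts as $w$.
\end{lemma}

\begin{proof}
The substitution $v\mapsto v+w$ turns $S$ into $\tr(uv)+\tr(Rv)+S'(w)$ up to cyclic equivalence, with $R$ free of $u$. Now substitute $u\mapsto u-R$. Both substitutions fix the other arrows. The last assertion is the relation $\partial_uS=0$.
\end{proof}

\section{The QP of an ideal triangulation}\label{sec:QP}

Let $(\Sigma,\mathbb M)$ be a marked surface with set of punctures $\Pu$. As in \cite{LF2}, we exclude spheres with fewer than five punctures, unpunctured monogons, digons and triangles, and the once-punctured monogon. Fix scalars $x_p\in K^*$ for $p\in\Pu$.

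Let $\tau$ be an ideal triangulation. We orient each \emph{corner} of a triangle from a side to the next side in clockwise order. The corners at a marked point then follow one another around it. For a side $k$, put $\langle k\rangle=\{k,i\}$ if $k$ is the loop of a self-folded triangle with folded side $i$. Put $\langle k\rangle=\varnothing$ if $k$ is a boundary segment, and $\langle k\rangle=\{k\}$ otherwise.

The unreduced quiver $\widehat Q(\tau)$ has the arcs of $\tau$ as vertices. A corner $c:k\to k'$ of a triangle that is not self-folded contributes one arrow from each element of $\langle k\rangle$ to each element of $\langle k'\rangle$. We identify $c$ with the matrix of these arrows, and write $\omega_\triangle$ for the product of the three corners of $\triangle$.

A self-folded triangle around $p$ has corners $l\xrightarrow{b}i\xrightarrow{\varepsilon}i\xrightarrow{a}l$, where $l$ is the loop. We assign to them the matrices
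\begin{equation}\label{eq:selffolded}
b=(0\ \ 1),\qquad a=\begin{pmatrix}0\\-x_p\end{pmatrix},\qquad \varepsilon=-x_p^{-1}(\omega_\triangle)_{ii}.
\end{equation}
Here $\triangle$ is the other triangle at $l$, and $\omega_\triangle$ is based at $l$. With $\omega_r$ the product of the corners around a puncture $r$, put
$$\widehat S(\tau)=\sum_\triangle\tr\omega_\triangle+\sum_r x_r\tr\omega_r .$$
The first sum is over triangles that are not self-folded, and the second over punctures not enclosed in a self-folded triangle. Multiplying by $-x_p^{-1}$ each arrow that starts at the folded side around $p$ turns this into the unreduced potential of \cite{LF1,LF4}. Its reduced part is $(Q(\tau),S(\tau))$. Its Jacobian algebra $\Lambda(\tau)$ is finite-dimensional \cite{LF1,Lad}.

For a module $N$ put $N(k)=\bigoplus_{k'\in\langle k\rangle}N_{k'}$. Every corner $k\to k'$ acts as a map $N(k)\to N(k')$, and every $\omega_r$ acts nilpotently.

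Let $c,a,b$ be the consecutive corners of a triangle, with $c$ at a puncture $r$. Let $A$ be the product of the other corners around $r$. If the triangle is not self-folded, or if $c=\varepsilon$, then
\begin{equation}\label{eq:jac}
ba=-x_rA .
\end{equation}
In the first case this is $\partial_c\widehat S(\tau)=0$. In the second, $A$ is the identity and it follows from \eqref{eq:selffolded}.

\section{Definition of curve representations}\label{sec:def}

A \emph{curve} is a non-contractible closed curve in $\Sigma\setminus\mathbb M$, or a path between marked points whose interior avoids $\mathbb M$ and which contracts neither to a point nor to a boundary segment. Curves may cross themselves. They are taken up to homotopy in $\Sigma\setminus\mathbb M$ and reversal.

A \emph{local system} on a curve $\gamma$ is a non-zero finite-dimensional space $V$ with the following structure. If $\gamma$ is closed, $V$ has an automorphism, its monodromy. Otherwise, for each end at a puncture, $V$ has a decomposition into a \emph{plain} and a \emph{notched} subspace. If $\gamma$ has an end on the boundary, we require $\dim V=1$ and call that end plain. Thus a local system of dimension one on an arc is a tagging.

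The pair $(\gamma,V)$ is \emph{exceptional for $\tau$} if $\gamma$ is an arc of $\tau$ and $\dim V>1$. To any other pair we attach a graph on the surface, its \emph{track}.

\subsection{First case: $\gamma$ is closed or $\dim V=1$}

Replace each end of $\gamma$ by a \emph{spiral} around its endpoint. The spiral runs against the corners if the end is plain, and along them if it is notched. It stops on reaching a boundary segment, and otherwise goes on forever. The track is the resulting curve in minimal position with respect to $\tau$. It carries the space $V$ throughout.

\subsection{Second case: $\gamma$ joins two punctures and $\dim V>1$}

Put $\gamma$ in minimal position. It crosses $\tau$, since it is not an arc of $\tau$. Replace each of its two terminal segments by \emph{both} spirals. The plain spiral carries the plain subspace of that end, and the notched spiral carries the notched subspace. The rest of the track carries $V$.

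\subsection{Generators and relations}

The sides of the triangles cut the track into segments. Each segment cuts off a corner $c$, which orients it from a crossing point $x$ to a crossing point $y$. Let $V_x$ and $V_c$ be the spaces carried at $x$ and along the segment. For a module $N$, consider the two-term complex $C(N)$ given by
$$\prod_x\Hom_K(V_x,N(x))\longrightarrow\prod_{c:x\to y}\Hom_K(V_c,N(y)),\qquad (s_x)\longmapsto\big((c\,s_x-s_y)|_{V_c}\big).$$
If $\gamma$ is closed, the monodromy is inserted at one segment. We call the elements of the kernel \emph{flat sections}.

The tail of a spiral contributes an acyclic complex. For a notched spiral, each value is determined by the preceding one. For a plain spiral, nilpotency gives the same conclusion in the other direction, and flat sections vanish on it. So we may cut off every spiral, setting the value at the cut equal to zero if the spiral is plain. What remains is a complex of finite sums of the functors $N\mapsto N_k=\Hom(P_k,N)$. It is therefore $\Hom(f,N)$ for a map $f$ of projective modules.

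\begin{defi}
The \emph{curve representation} $\cM(\tau,\gamma,V)$ is the decorated representation presented by $f$. Its underlying module is denoted by $M(\tau,\gamma,V)$.
\end{defi}

Thus $\Hom(M(\tau,\gamma,V),N)$ is the space of flat sections in $N$, and $h^0_k$, $h^1_k$ are the dimensions of the cohomology of $C(S_k)$. Suppose that $\dim V=1$ and that $\tau$ has no self-folded triangles. Then the module has a generator $v_x$ at each crossing with an arc and a relation $c\,v_x=v_y$ for each segment.

\begin{ex}
In the notation of \eqref{eq:jac}, suppose that the track leaves $x$ on one side by the corner $a$, reaching $y$. Suppose that on the other side it follows the whole path $A$, reaching $z$. Then $b\,v_y=-x_rv_z$, although no segment joins $y$ to $z$. This accounts for the coefficient of a 1-detour in \cite{LF2}.
\end{ex}

\begin{ex}\label{ex:arcs}
Let $k\in\tau$ be an arc other than the loop of a self-folded triangle. If both ends are plain, the track consists of two spirals directed towards a crossing with $k$. Then $f$ reduces to $P_k\to0$, and we get the negative simple representation at $k$. If both ends are notched, we get the module $P_k$.

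Now let $k=i$ be a folded side, notched only at the enclosed puncture. The track is $\cdots\to l\xleftarrow{a}i\xrightarrow{\varepsilon}\cdots$, and $C(N)$ reduces to $a:N_i\to N(l)$. This map is injective with cokernel $N_l$, so we get the negative simple representation at $l$.
\end{ex}

\section{Flip $\leftrightarrow$ mutation compatibility}\label{sec:flip}

Let $\sigma=f_j(\tau)$ be a flip of ideal triangulations. We also write $j$ for the new arc. Number the sides of the quadrilateral around $j$ so that its two triangles in $\tau$ have corners
$$1\xrightarrow{a_1}j\xrightarrow{b_1}2\xrightarrow{c_1}1,\qquad 3\xrightarrow{a_2}j\xrightarrow{b_2}4\xrightarrow{c_2}3 .$$
The sides may coincide with one another or lie on the boundary. The two triangles of $\sigma$ have corners
$$3\xrightarrow{d_1}2\xrightarrow{\bar b_1}j\xrightarrow{\bar a_2}3,\qquad 1\xrightarrow{d_2}4\xrightarrow{\bar b_2}j\xrightarrow{\bar a_1}1 .$$

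\subsection{Effect of flips on corners}

\begin{prop}\label{prop:local}
For a suitable identification of the QPs, mutation at $j$ is a bijection $\cN\mapsto\overline{\cN}$ from decorated representations of $\Lambda(\tau)$ to those of $\Lambda(\sigma)$, up to isomorphism, with the following properties. We have $\overline N(k)=N(k)$ for $k\ne j$, the corners outside the quadrilateral act on both in the same way, and
\begin{gather}
d_1=b_1a_2,\qquad d_2=b_2a_1,\qquad c_1=\bar a_1\bar b_1,\qquad c_2=\bar a_2\bar b_2,\label{eq:adjacent}\\
\im\begin{pmatrix}\bar a_1\\ \bar a_2\end{pmatrix}=\{(y,z): a_1y=a_2z\},\qquad
\im\begin{pmatrix}b_1\\ b_2\end{pmatrix}=\{(y,z):\bar b_1y=\bar b_2z\}.\label{eq:opposite}
\end{gather}
\end{prop}

\begin{proof}
The statement is symmetric in $\tau$ and $\sigma$, and mutation is involutive. At most one of the two diagonals is the loop of a self-folded triangle, so we may assume that the new one is not. Then no 2-cycle of $\widehat Q(\tau)$ passes through $j$, and we may premutate before reducing.

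\emph{Case 1: $j$ is not the loop of a self-folded triangle of $\tau$.} We have
$$\widehat S(\tau)=\tr(c_1b_1a_1)+\tr(c_2b_2a_2)+S'(c_1,c_2,b_1a_2,b_2a_1).$$
This holds whether or not vertices of the quadrilateral coincide. With $d_1=[b_1a_2]$ and $d_2=[b_2a_1]$, the premutated potential is
$$\sum_{t=1}^2\tr\big([b_ta_t](c_t+a_t^*b_t^*)\big)+\tr(a_2^*b_1^*d_1)+\tr(a_1^*b_2^*d_2)+S'(c_1,c_2,d_1,d_2).$$
Lemma \ref{lemma:elim} removes $[b_ta_t]$ and replaces $c_t$ by $-a_t^*b_t^*$. Put
$$\bar a_1=a_1^*,\qquad \bar a_2=-a_2^*,\qquad \bar b_1=-b_1^*,\qquad \bar b_2=b_2^* .$$
The potential becomes $\widehat S(\sigma)$, and \eqref{eq:adjacent} holds. Equations \eqref{eq:opposite} are (M1).

\emph{Case 2: $j$ is the loop of a self-folded triangle around $p$.} Let the sides $3$ and $4$ be the folded side $i$, so that $b_2,c_2,a_2$ are given by \eqref{eq:selffolded}. Write $a_1=\binom{a'}{a''}$ and $b_1=(b'\ \ b'')$ according to $\langle j\rangle=\{j,i\}$. Then
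$$\widehat S(\tau)=\tr(c_1b'a')+\tr(c_1b''a'')+S'(c_1,-x_pb''a'').$$
Premutate at $j$ and remove $[b'a']$ and $c_1$ by Lemma \ref{lemma:elim}. Put $\bar a_1=a'^*$, $\bar b_1=-b'^*$, $d_1=-x_pb''$ and $d_2=a''$. Then $c_1$ acts as $\bar a_1\bar b_1$, and the potential is
\begin{equation}\label{eq:case2}
-x_p^{-1}\tr(\bar a_1\bar b_1d_1d_2)+S'(\bar a_1\bar b_1,d_1d_2).
\end{equation}
On the other hand,
$$\widehat S(\sigma)=\tr(\bar a_2\bar b_1d_1)+\tr(\bar a_1\bar b_2d_2)+x_p\bar a_2\bar b_2+S'(\bar a_1\bar b_1,d_1d_2).$$
Removing $\bar b_2$ and $\bar a_2$ by Lemma \ref{lemma:elim} also gives \eqref{eq:case2}. The Jacobian relations show that the removed arrows act as
$$\bar a_2=-x_p^{-1}a''\bar a_1,\qquad \bar b_2=\bar b_1b''.$$
Now \eqref{eq:adjacent} follows from \eqref{eq:selffolded}.

By (M1), $\im\bar a_1=\ker a'$ and $\ker\bar b_1=\im b'$. So both sides of the first equation in \eqref{eq:opposite} equal $\{(y,-x_p^{-1}a''y):a'y=0\}$. Both sides of the second equal $\{(y,z):y-b''z\in\im b'\}$.

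In both cases the arrows outside the quadrilateral are untouched. It remains to consider the corner $\varepsilon$ of a self-folded triangle attached along one of the four sides. From \eqref{eq:opposite} we get $a_1\bar a_1=a_2\bar a_2$ and $\bar b_1b_1=\bar b_2b_2$. Hence
$$\bar a_1\bar b_2d_2=c_1b_1a_1,\qquad d_1\bar a_2\bar b_1=b_1a_1c_1,$$
and likewise at the sides $3$ and $4$. So the product $\omega_\triangle$ in \eqref{eq:selffolded} is unchanged.
\end{proof}

From now on $\mu_j$ denotes this bijection.

\subsection{Main result: statement and proof}

\begin{thm}\label{thm:flip}
Let $\tau$ and $\sigma=f_j(\tau)$ be ideal triangulations, and let $(\gamma,V)$ be a curve with a local system that is exceptional for neither. Then $\mu_j\cM(\tau,\gamma,V)\cong\cM(\sigma,\gamma,V)$.
\end{thm}

\begin{proof}
Write $\cM=\cM(\tau,\gamma,V)$ and $\cM'=\cM(\sigma,\gamma,V)$. Cut both tracks where they meet the arcs of $\tau\cap\sigma$ or the boundary. In the first case of the definition, the two tracks have the same cut points and the same segments outside the quadrilateral. The remaining pieces are \emph{passes} between two different sides of the quadrilateral.

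The second case has the same form. Since $\gamma\notin\tau\cup\sigma$, it crosses an arc of $\tau\cap\sigma$ at some point $o$. On either side of $o$, split $V$ into the plain and notched subspaces of the corresponding end. This replaces each track by four unbranched rays from $o$ without changing $C(N)$, and we cut these rays as before.

\emph{Step 1: the modules agree up to summands $S_j$.} A pass imposes a linear relation on the values at its two ends, namely that they extend to a flat section along it. There are six kinds of passes. For the four between adjacent sides, the relation is the graph of one of the maps in \eqref{eq:adjacent}. For the two between opposite sides, it is one of the subspaces in \eqref{eq:opposite}. Hence a family of values at the cut points extends to a flat section in $N$ if and only if it extends to one in $\overline N$. Let $F(N)$ be the space of such families.

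A flat section that vanishes at the cut points can be non-zero only in the middle of a pass from $2$ to $4$. Its value there is killed by $b_1$ and $b_2$, so it lies in $N_j$ and is killed by all arrows. Thus the corresponding homomorphism $M\to N$ vanishes outside $j$. The converse is clear, so $F(N)=\oHom(M,N)$. The same holds for $\sigma$. By (M2),
$$\oHom(\overline M,\overline N)=\oHom(M,N)\cong F(N)\cong\oHom(M',\overline N),$$
naturally in $\overline N$. By Yoneda's lemma and the Krull-Schmidt theorem, $\overline M$ and $M'$ are isomorphic up to summands $S_j$.

\emph{Step 2: the modules agree.} Let $n_{13}$ and $n_{24}$ be the numbers of passes between opposite sides, each weighted by the dimension of the space it carries. Evaluating $C$ at $S_j$ gives
$$h^0_j(\cM)=n_{24},\qquad h^1_j(\cM)=n_{13}=h^0_j(\cM').$$
By (M1), $h^0_j(\overline{\cM})=h^0_j(\cM')$. A summand $S_j$ adds one to $h^0_j$, so $\overline M\cong M'$.

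\emph{Step 3: the decorations agree.} The Euler characteristic of $C(N)$ is $\sum_kg_k\dim N_k$. Put $n_k=\dim N(k)$ and $\bar n_j=\dim\overline N(j)$. A pass between adjacent sides contributes equally for $\tau$ and $\sigma$. Per dimension carried, the other passes contribute as follows:
$$\begin{array}{c|cc}
&\tau&\sigma\\ \hline
\text{from $2$ to $4$}& n_j-n_2-n_4&-\bar n_j\\
\text{from $1$ to $3$}& -n_j&\bar n_j-n_1-n_3
\end{array}$$
Compare the coefficients of each $\dim N_k$. In Case 2 above, the summand $N_i$ of $N(j)$ cancels against $N(3)$ or $N(4)$. We find that $g(\cM')$ is obtained from $g(\cM)$ by the rule (M3). So $\overline{\cM}$ and $\cM'$ have the same $g$-vector and the same module. By \eqref{eq:g} they have the same decoration.
\end{proof}

\subsection{Tagged triangulations}

Let $\tau$ be a tagged triangulation. Its QP is that of the associated ideal triangulation $\tau^\circ$, with some of the scalars $x_p$ changed in sign \cite{LF4}. We define $\cM(\tau,\gamma,V)$ using $\tau^\circ$, after exchanging plain and notched at each puncture where all arcs of $\tau$ are notched. For a tagged arc $\gamma$ we write $\cM(\tau,\gamma)$.

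\begin{coro}\label{coro:tagged}
Suppose that the surface is not a sphere with five punctures. For every tagged arc $\gamma$ and every flip $\sigma=f_k(\tau)$ of tagged triangulations, $\mu_k\cM(\tau,\gamma)$ is right-equivalent to $\cM(\sigma,\gamma)$. If $\gamma\in\tau$, then $\cM(\tau,\gamma)$ is the negative simple representation at $\gamma$.
\end{coro}

\begin{proof}
The last assertion is Example \ref{ex:arcs}. That example also shows that every tagged arc gives a rigid representation for some ideal triangulation. Ideal triangulations are connected by flips, so all the $\cM(\tau,\gamma)$ are rigid by Theorem \ref{thm:flip} and (M4).

Suppose that $\tau$ and $\sigma$ have the same set of punctures at which all arcs are notched. Then the flip is a flip of ideal triangulations, and Theorem \ref{thm:flip} applies. Otherwise, after exchanging $\tau$ and $\sigma$ and changing tags, we may assume that $\tau$ is ideal and that $k=i$ is the folded side of a triangle with loop $l$ around $p$. Then $\sigma^\circ=f_l(\tau)$, with the labels $i$ and $l$ exchanged. Moreover $\cM(\sigma,\gamma)$ is computed from the arc $\gamma^p$ obtained by changing the tags of $\gamma$ at $p$.

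We claim that the $g$-vectors of $\cM(\tau,\gamma)$ and $\cM(\tau,\gamma^p)$ differ by exchanging $g_i$ and $g_l$. For an arc $m$, let $t_m$ be the sum, over the crossings of the track with $m$, of one minus the number of incoming segments. Then $g_l=t_l$ and $g_i=t_l+t_i$. A strand that passes through the self-folded triangle contributes equally to $g_l$ and $g_i$. If a plain end at $p$ contributes $(t,t-1)$ to $(g_l,g_i)$, then the notched end contributes $(t-1,t)$. The tracks agree elsewhere, which proves the claim.

The exchange of $i$ and $l$ is an automorphism of $Q(\tau)$. By (M3) and (M4), the $g$-vector of the mutation of a rigid representation depends only on the quiver and the original $g$-vector. Applying Theorem \ref{thm:flip} to the flip of $l$, we see that $\mu_i\cM(\tau,\gamma)$ and $\cM(\sigma,\gamma)$ have the same $g$-vector. Their QPs are right-equivalent by the main theorem of \cite{LF4}, and both are rigid. We conclude by (M4).
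\end{proof}

If an ordinary arc lies in a triangulation without self-folded triangles, we recover its representation from \cite{LF2} up to right-equivalence. Indeed, both arise from a negative simple representation by the same mutations.

\section{An application: the indecomposable representations}\label{sec:class}

In this section $K$ is algebraically closed and $\Sigma$ is not a closed sphere. Fix a hyperbolic structure in which the punctures are cone points of angle $\pi$, the marked points on the boundary are ideal vertices, and the boundary segments are geodesic.

By a \emph{geodesic} we mean a primitive closed geodesic that misses the punctures, or a geodesic between marked points that has no puncture in its interior and is not a boundary segment. A pair $(\gamma,V)$ is \emph{admissible} if $\gamma$ is a geodesic and $V$ is indecomposable.

\begin{thm}\label{thm:class}
\begin{enumerate}
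\item[(a)] If an admissible pair is exceptional for neither of the ideal triangulations $\tau$ and $\sigma$, then every sequence of ideal flips from $\tau$ to $\sigma$ takes $\cM(\tau,\gamma,V)$ to $\cM(\sigma,\gamma,V)$. We may therefore define $\cM(\tau,\gamma,V)$ for an exceptional admissible pair by mutating from any ideal triangulation not containing $\gamma$. Theorem \ref{thm:flip} then holds for all admissible pairs.
\item[(b)] For every ideal or tagged triangulation $\tau$, the map $(\gamma,V)\mapsto\cM(\tau,\gamma,V)$ is a bijection from isomorphism classes of admissible pairs to isomorphism classes of indecomposable decorated representations of $(Q(\tau),S(\tau))$.
\end{enumerate}
\end{thm}

One flip removes $\gamma$ from $\tau$, unless $\gamma$ is a folded side, in which case two flips do. Note also that, given (a), it suffices to prove (b) for a single ideal triangulation and arbitrary scalars $x_p$.

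A local system on a curve joining two punctures is a module over
$$D=K\langle e_1,e_2\rangle/(e_1^2-e_1,\ e_2^2-e_2),$$
where $e_t$ projects onto the notched subspace at the $t^{\rm th}$ end. By the solution of the four subspace problem, the indecomposable $D$-modules form tubes $\mathcal T_\lambda$, $\lambda\in K$. The tubes $\mathcal T_0$ and $\mathcal T_1$ have rank two, and their mouths consist of the one-dimensional modules. The other tubes are homogeneous.

The tube $\mathcal T_\lambda$ contains the module $V_\lambda$ with basis $v_1,v_2$ defined as follows. At the first end, $v_1$ is notched and $v_2-\lambda v_1$ is plain. At the second end, $v_2$ is notched and $v_1-v_2$ is plain.

\subsection{Surfaces with non-empty boundary}

Call an ideal triangulation \emph{special} if every puncture is enclosed in a self-folded triangle based on the boundary. Let $\tau_0$ be special. Then $\widehat S(\tau_0)$ has no puncture terms. A module consists of spaces $N(k)$ for the non-folded arcs, maps for the corners of the triangles that are not self-folded, and an idempotent $e$ on $N(l)$ for each loop $l$ of a self-folded triangle, namely the projection onto $N_i$. The relations say that two corners of the same triangle compose to zero. So $\Lambda(\tau_0)$ is skewed-gentle.

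We recall the classification of Bondarenko, Crawley-Boevey and Deng \cite{Bo,CB,De}; see \cite[Section 2]{QZ}, \cite{Ge23} and \cite{Ha} for this formulation. Consider reduced walks through the triangles in which each visit to a loop $l$ is recorded by one undirected letter $e^*$. The finite walks (strings) and the primitive periodic walks (bands) are taken up to reversal and shift. Symmetric ones are folded at their central letters $e^*$.

Choose an indecomposable module $V$ over $K$, $K[e]/(e^2-e)$, $K[t^{\pm1}]$ or $D$, according as the walk is an asymmetric string, a symmetric string, an asymmetric band or a symmetric band. Place a copy of $V$ at each position. Corners act as the identity along the walk, with $t$ inserted once in an asymmetric band, and as zero otherwise. At a fold, $e$ acts through $V$.

At any other letter $e^*$, read the walk away from the letter on both sides. At the first difference, one side comes first in the order: against a corner, stop, along a corner. Then $e$ maps the copies of $V$ on both sides of the letter identically onto the copy on the \emph{other} side.

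This construction gives each indecomposable module exactly once. Moreover, for a symmetric band it takes each tube $\mathcal T_\lambda$ isomorphically onto a component of the Auslander-Reiten quiver \cite[Section 5]{Ge99}.

\begin{lemma}\label{lemma:special}
Theorem \ref{thm:class}(b) holds for $\tau_0$. The $\cM(\tau_0,\gamma,V)$ with $\gamma\notin\tau_0$ are the modules just described.
\end{lemma}

\begin{proof}
No arc of $\tau_0$ joins two punctures, so no pair is exceptional. The geodesics in $\tau_0$ give the negative simple representations, by Example \ref{ex:arcs}.

Straighten $\tau_0$. Each self-folded triangle collapses onto its folded side, and the universal orbifold cover is tiled by ideal triangles whose dual graph is a tree. Geodesics not in $\tau_0$ therefore correspond bijectively to strings and bands (compare \cite{AP,QZ}). The symmetric ones correspond to geodesics that end at punctures.

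Suppose that a lift of $\gamma$ crosses a collapsed triangle, missing its puncture. The lift is disjoint from its image under the half-turn about that puncture. So the two lines keep their left-right order until they diverge. It follows that the strand running against a corner at the divergence is the one that enters the self-folded triangle through the corner $b$ of \eqref{eq:selffolded}. The relation between the two crossings with $l$ is therefore $-x_p\,e\,v_x=v_y$, directed as in the rule above. The factors $-x_p$ can be absorbed by rescaling generators. This only multiplies the monodromy by a non-zero scalar depending on $\gamma$.

A plain end at a puncture gives $ev_x=0$, and a notched end gives $ev_x=v_x$. An end on the boundary gives $b\,v_x=0$, where $b$ is the corner of the last triangle that leaves $x$. So $M=M(\tau_0,\gamma,V)$ maps onto the string or band module.

This map is injective, because the generators at the crossings of $\gamma$ with non-folded arcs span a submodule. Indeed, let $b$ be a corner leaving $x$. Either the track follows $b$, or $v_x$ is in the image of the preceding corner and $b\,v_x=0$. Likewise, $ev_x$ is a multiple of $v_y$ or of $v_x$, or is given by the action of $e$ on $V$.

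It remains to see that the decoration is zero. The crossings of $\gamma$, together with the parts of the track inside self-folded triangles, contribute the dimension vector of $M$ to the $g$-vector. Each remaining segment that starts at a crossing of $\gamma$ and ends on a side $k'$ subtracts $\dim V$ from $g_k$ for $k\in\langle k'\rangle$. The segments of this kind along a corner $a$ index a basis of the cokernel of the preceding corner $c$. Since $\fc_k$ is the direct sum of these maps $c$, we get $g_k=\dim M_k-\dim\coker\fc_k$. Now apply \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lemma:path}
Every ideal triangulation can be made special by flips that create no arc joining two punctures.
\end{lemma}

\begin{proof}
Suppose that some arc joins two punctures. By connectedness, some triangle has exactly one corner on the boundary. The opposite side joins two punctures and is not folded. Flipping it reduces the number of such arcs.

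Once none is left, suppose that a puncture $p$ meets at least two arcs. Flipping one of them creates an arc with both ends on the boundary and lowers the valency of $p$. Repeat until every puncture has valency one.
\end{proof}

\begin{lemma}\label{lemma:band}
Let $\gamma$ be a geodesic arc without self-crossings that joins two punctures, and let $\lambda\in K$. There is a curve $\eta$ with a one-dimensional local system $U$ such that $\cM(\tau,\gamma,V_\lambda)\cong\cM(\tau,\eta,U)$ for all ideal triangulations $\tau$ not containing $\gamma$.
\end{lemma}

\begin{proof}
Let $r_1,r_2$ be the endpoints, and use the notation of \eqref{eq:jac} in the last triangle at $r_2$. That equation applies, because an arc without self-crossings cannot cross a folded side and then end at the base of its triangle. Let $s$ be the value of a section at the last crossing. The two spirals impose the conditions
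$$s(v_2)=az,\qquad b\,s(v_1-v_2)=0,$$
where $z$ is the first value on the notched spiral. By \eqref{eq:jac}, a row operation turns the second condition into $b\,s(v_1)=-x_{r_2}Az$. These are the equations of a track that arrives along $\gamma$, turns once around $r_2$, and leaves along $\gamma$.

At $r_1$ we get in the same way $s'(v_1)=a'z'$ and $b's'(v_2)=-\lambda x_{r_1}A'z'$. If $\lambda\neq0$, we may thus take for $\eta$ the closed curve that runs along $\gamma$ and back, turning around both ends. Its monodromy depends only on $\lambda$, $x_{r_1}$ and $x_{r_2}$. If $\lambda=0$, we take the curve from $r_1$ to itself around $r_2$, with one end notched and one plain. In both cases the complexes agree up to these row operations, rescaling, and acyclic summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} when $\partial\Sigma\neq\varnothing$]
By Lemma \ref{lemma:special}, it suffices to prove (a). By Theorem \ref{thm:flip}, we may assume that $\dim V>1$ and that $\gamma$ occurs in an intermediate triangulation. Let $V$ lie in $\mathcal T_\lambda$.

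Let $\Gamma(\tau)$ be the full subquiver of the Auslander-Reiten quiver of $\Lambda(\tau)$ on the non-rigid modules. The module $S_j$ is rigid, and a map between other indecomposables that factors through it lies in the square of the radical. So (M2) and (M4) show that each flip induces an isomorphism of these quivers.

Apply Lemma \ref{lemma:path} to $\tau$. The resulting flips avoid $\gamma$, so Theorem \ref{thm:flip} applies to each of them. It follows that the non-rigid modules $M(\tau,\gamma,V')$ with $V'\in\mathcal T_\lambda$ form a component of $\Gamma(\tau)$. This component is $\mathcal T_\lambda$ with some one-dimensional modules possibly removed. The same holds for $\sigma$, with the same modules removed.

By Lemma \ref{lemma:band} and Theorem \ref{thm:flip}, the given sequence takes $M(\tau,\gamma,V_\lambda)$ to $M(\sigma,\gamma,V_\lambda)$. Hence it induces an automorphism of the truncated tube that fixes a vertex. Such an automorphism preserves the levels, each of which has at most two vertices. It is the identity on the level of the fixed vertex, and therefore on all levels.
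\end{proof}

We shall need to recognize geodesics without reference to a metric. Let $\gamma$ be closed or join two punctures, and lift it to the universal orbifold cover. If $\gamma$ is closed, let $L$ be the lift and $H$ the cyclic group generated by $\gamma$. Otherwise, let $H$ be generated by the half-turns at the two ends of the lift, and let $L$ be the union of the $H$-translates of the lift.

\begin{lemma}\label{lemma:taut}
Every such geodesic satisfies the following conditions:
\begin{enumerate}
\item[(i)] $H$ is maximal among the infinite cyclic or dihedral subgroups of the orbifold group;
\item[(ii)] $L$ is an embedded line, disjoint from $\rho L$ for every half-turn $\rho\notin H$.
\end{enumerate}
Conversely, if $\partial\Sigma\ne\varnothing$, a curve satisfying {\rm(i)} and {\rm(ii)} is homotopic to the geodesic whose group is $H$.
\end{lemma}

\begin{proof}
The first assertion is elementary hyperbolic geometry. For the converse, straighten $\gamma$ in a complete hyperbolic metric on $\Sigma\setminus\Pu$. This creates no new intersections in any cover, so (ii) persists. It also puts $\gamma$ in minimal position with respect to any given triangulation. We use $\tau_0$.

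The self-folded triangles lift to once-punctured digons, and these form a tree together with the other triangles. The line $L$ cannot leave a digon through the side by which it entered. If it did, it would go around the puncture and meet its image under the half-turn, contrary to (ii). So $L$ follows the axis of $H$ in the tree.

It passes through the puncture of a digon exactly when the half-turn $\rho$ about that puncture lies in $H$. If $\rho\notin H$, then $L$ and $\rho L$ eventually diverge, by (i). Their disjointness then determines on which side of the puncture $L$ passes. Thus $H$ determines the homotopy class of $\gamma$.
\end{proof}

\subsection{Closed surfaces of positive genus}

Let $\Sigma$ be closed of genus $g\ge1$. A primitive class $\phi\in H^1(\Sigma,\Z)$ defines an unbranched infinite cyclic cover $\widetilde\Sigma$, to which an ideal triangulation $\tau$ lifts. Every term of $\widehat S(\tau)$ is contractible in $\Sigma$. So a cocycle representing $\phi$ defines a $\Z$-grading of $\Lambda(\tau)$, and the graded modules are the finite-dimensional nilpotent representations of the lifted QP. We call forgetting the grading \emph{pushing down}. By \cite{GG}, pushing down preserves and reflects indecomposability, and two indecomposables have isomorphic images only if they differ by a deck transformation.

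A \emph{piece} is a surface with boundary obtained by gluing a finite connected set of triangles of $\widetilde\Sigma$ along their common sides. We require that its complement have no bounded component, so that its universal orbifold cover embeds in that of $\widetilde\Sigma$. Pieces exhaust $\widetilde\Sigma$. The modules over the Jacobian algebra of a piece are the graded modules supported on its interior arcs.

Consider curves that are closed or join two punctures. By Lemma \ref{lemma:taut}, a geodesic of $\widetilde\Sigma$, or of a piece, is a geodesic of every smaller piece containing it. Conversely, a geodesic of all large pieces is a geodesic of $\widetilde\Sigma$. Indeed, its group $H$ is maximal in the union of their orbifold groups, so it is the group of a geodesic of $\widetilde\Sigma$. The two curves are homotopic in a large piece, by the same lemma. Finally, the geodesics of $\widetilde\Sigma$ are the lifts of those geodesics of $\Sigma$ that join punctures or are closed with $\phi(\gamma)=0$.

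\begin{proof}[Proof of Theorem \ref{thm:class}(a) for closed surfaces]
Since $2g\geq2$, we can choose $\phi$ so that $\gamma$ has a compact lift $\widetilde\gamma$. The projective modules have bounded length. So the representation of $(\widetilde\gamma,V)$ in a large piece does not depend on the piece, and its presentation pushes down to that of $\cM(\tau,\gamma,V)$.

Mutation at $j$ lifts to mutation at all lifts of $j$. To see this, note that $\fa_j,\fb_j,\fc_j$ are the direct sums of the corresponding maps at the lifts. By \eqref{eq:adjacent}, mutating at one lift does not change these maps at another.

Now lift the given sequence to a large piece, omitting the flips that cannot be performed near its boundary. The omissions affect only a collar of bounded width. Each round of mutations enlarges the support by at most one step, so the supports stay away from the collar. Apply (a) in the piece and push down.
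\end{proof}

The same lifting applies to exceptional admissible pairs. Their representations in large pieces are also independent of the piece, and push down to $\cM(\tau,\gamma,V)$.

For (b), choose $\tau$ with all valencies at least four. Such a triangulation exists, and $\Lambda(\tau)$ is then a weighted surface algebra \cite{Lad,ES}. In particular it is tame \cite{GLFS,ES}.

\begin{prop}\label{prop:gradable}
Every indecomposable $\Lambda(\tau)$-module is gradable for some primitive class $\phi\in H^1(\Sigma,\Z)$.
\end{prop}

\begin{proof}
Assign to each arrow a degree in $H_1(\Sigma,\Z)$, so that the degree of each cycle is its homology class. The torus $T=\Hom(H_1(\Sigma,\Z),K^*)$, of dimension $2g$, acts on $\Lambda(\tau)$ by rescaling arrows.

Let $N$ be indecomposable. Let $G$ be the base change group of its representation variety, and let $Z$ be the stabilizer of $N$ in $T\times G$. The orbit $(T\times G)N$ consists of indecomposables whose $G$-orbits all have the same dimension. By tameness, they lie in finitely many one-parameter families. Hence
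$$\dim(T\times G)N\le\dim GN+1 .$$
So the image of $Z$ in $T$ has dimension at least $2g-1\ge1$.

A maximal torus of $Z$ maps onto the identity component of this image \cite[11.14]{Bor}. Thus $Z$ has a one-parameter subgroup whose projection to $T$ is a non-zero class $\psi\in H^1(\Sigma,\Z)$. Its weight spaces grade $N$ with respect to $\psi$. Write $\psi=m\phi$ with $\phi$ primitive. Since $N$ is indecomposable, all weights are congruent modulo $m$. Shifting them and dividing by $m$ gives a grading for $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(b) for closed surfaces]
\emph{Indecomposability and injectivity.} Each $\cM(\tau,\gamma,V)$ is pushed down from an indecomposable of a piece, so it is indecomposable. Suppose that two admissible pairs lift to the same cover and give isomorphic representations. Their lifted representations differ by a deck transformation. By (b) in a large piece, the pairs are isomorphic.

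In general, suppose that $\cM(\tau,\gamma,V)\cong\cM(\tau,\gamma',V')$, and let $\gamma$ lift to the cover of $\phi$. If $\gamma'$ does not lift, it is closed and $\phi(\gamma')\neq0$. Rescaling the arrows by $t^\phi$ fixes the gradable representation up to isomorphism, but multiplies the monodromy of $V'$ by $t^{\pm\phi(\gamma')}$. For general $t$ this contradicts the previous paragraph, applied to two local systems on $\gamma'$. So $\gamma'$ lifts as well, and the pairs are isomorphic.

\emph{Surjectivity.} Let $\cN$ be an indecomposable decorated representation. It has a lift $\widetilde{\cN}$ to some cover $\widetilde\Sigma$. This is clear for a negative simple representation, and is Proposition \ref{prop:gradable} otherwise. Exhaust $\widetilde\Sigma$ by pieces $\Sigma_1\subset\Sigma_2\subset\cdots$ containing the support. By (b) in $\Sigma_n$, we know that $\widetilde{\cN}$ is the representation of an admissible pair $(\gamma_n,V_n)$ of $\Sigma_n$.

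We claim that the $\gamma_n$ lie within a fixed distance of the support. If $h^0_k+h^1_k>0$, then $k$ is in the support or adjacent to it. Suppose first that $\gamma_n$ is not an arc of the triangulation. Evaluating $C$ at $S_k$ shows that $h^0_k+h^1_k>0$ whenever $\gamma_n$ switches between left and right turns at $k$. Between switches, $\gamma_n$ stays in the triangles around a single marked point. Moreover, $h^0_k+h^1_k>0$ for at least one $k$, and any such $k$ is a side of a triangle met by $\gamma_n$, because spirals have no switches. This proves the claim in this case. If $\gamma_n$ is an arc of the triangulation, apply the same argument after flipping it.

We may thus assume that $\Sigma_1$ contains a large neighborhood of all the $\gamma_n$. Each $\gamma_n$ is then closed or joins two punctures, and it is a geodesic of $\Sigma_1$ giving the same representation there. By uniqueness in $\Sigma_1$, all the pairs $(\gamma_n,V_n)$ coincide. Their common curve is a geodesic of every $\Sigma_n$, and hence of $\widetilde\Sigma$. Its image $\gamma$ in $\Sigma$ is a geodesic, and $\cN\cong\cM(\tau,\gamma,V_1)$.
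\end{proof}

\section{Some problems}\label{sec:problems}

Theorem \ref{thm:flip} holds on closed spheres, but Proposition \ref{prop:gradable} has no counterpart there.

\begin{problem}
Does Theorem \ref{thm:class} hold for closed spheres with at least five punctures?
\end{problem}

Our proof of Corollary \ref{coro:tagged} relies on rigidity. For other curves one would have to follow the representations through the right-equivalences constructed in \cite{LF4}.

\begin{problem}
Extend Corollary \ref{coro:tagged} to all admissible pairs, allowing the monodromy to be rescaled.
\end{problem}

\end{document}
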